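# Conformal vertex algebras and diffeomorphism-covariant Wightman theories, without unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that conformal vertex algebras with integer weights bounded below, equipped with a choice of generators, are equivalent to Wightman theories on the circle that are covariant under all orientation-preserving diffeomorphisms. We assume neither unitarity, nor finite-dimensional weight spaces, nor generation by primary vectors. This solves a problem posed by Carpi, Raymond, Tanimoto and Tener. The same proof removes the hypothesis of generation by quasiprimary vectors from their Möbius-covariant equivalence. The main step integrates every positive-energy module, including logarithmic ones, to the Virasoro group, covariantly for all smeared vertex operators.

## 1. Introduction

### Previous results

Carpi, Raymond, Tanimoto and Tener [CRTT], extending the unitary result of [RTT], proved an equivalence of categories between:

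- ℕ-graded Möbius vertex algebras with a generating family of *quasiprimary* vectors;
- not necessarily unitary, *Möbius*-covariant Wightman theories on $S^1$.

Tener [Te] later proved Bisognano–Wichmann and Haag duality theorems in this setting. To my knowledge, [CRTT] remains the most general equivalence of its kind.

At the end of [CRTT, §3.3], the authors ask for a correspondence between conformal vertex algebras with primary generators and *diffeomorphism*-covariant Wightman theories. They single out as an obstacle the exponentiation of non-unitary Virasoro representations.

Unitary positive-energy Virasoro modules were integrated to the diffeomorphism group by Goodman and Wallach [GW], and to the semigroup of annuli by Henriques and Tener [HT1]. Vertex operators were incorporated for energy-bounded unitary vertex operator algebras in [CKLW], and for all unitary ones, as point insertions in annuli, in [HT2]. These results rest on Hilbert space estimates. Without unitarity, Neretin integrated highest-weight Virasoro modules by Fock space methods (see [Ne, Ch. VII]). That construction does not treat general modules or the fields of a general vertex algebra.

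### What is new

1. Every positive-energy module of a conformal vertex algebra, at any complex central charge, has a canonical extension carrying both the Virasoro group and all smeared fields (Theorem 1).
2. Conformal vertex algebras with generators are equivalent to diffeomorphism-covariant Wightman theories (Theorem 2). The case of primary generators answers the question in [CRTT].
3. Generators need not be primary or quasiprimary. In particular, the main theorem of [CRTT] extends to *every* Möbius vertex algebra with integer weights bounded below.

### Method and credit

We construct the matrix coefficients of $U(g)Y(x_1)\cdots Y(x_k)$ from a Riemann–Hilbert splitting. We show that they are real-analytic along flows of trigonometric vector fields, even when $g$ and the test functions are only smooth. This reduces every identity we need to an identity of formal power series.

The splitting is a linear form of conformal welding, whose use for the Virasoro group goes back to Kirillov, Neretin and Segal. The smoothing operator in Lemma 6 is as in [Se], and recursion (8) is a Ward identity. Lemma 5 uses Harish-Chandra's elliptic regularity argument. Propagating linear relations by Taylor expansion is done for the Möbius group in [CRTT]. The locality proof in §6 adapts Goddard's uniqueness theorem.

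## 2. Definitions and results

Primes denote $d/dz$ along $S^1\subset\mathbb C$, and $\operatorname{Res}f=\frac1{2\pi i}\oint f\,dz$. Smoothness is meant in the usual sense for Fréchet manifolds [KM].

### 2.1 The symmetry group

We treat two cases together.

**Case D.** Let $\mathfrak a=\{L(h):h\in C^\infty(S^1)\}\oplus\mathbb CC$ be the smooth Virasoro algebra:
$$[L(h),L(k)]=L(h'k-hk')+\tfrac1{12}\operatorname{Res}(h'''k)\,C,\qquad L_n=L(z^{n+1}).$$
Let $G$ be the simply connected Virasoro–Bott group, a central extension by $\mathbb R$ of the universal cover of $\mathrm{Diff}_+(S^1)$. We write $\gamma$ for the diffeomorphism underlying $g\in G$. The adjoint action is
$$g\cdot L(h)=L\big((\gamma'h)\circ\gamma^{-1}\big)+\tfrac1{12}\operatorname{Res}(h\,S\gamma)\,C,\tag{1}$$
where $S\gamma$ is the Schwarzian derivative.

**Case M.** Let $\mathfrak a=\operatorname{span}(L_{-1},L_0,L_1)$, and let $G$ be the corresponding *Möbius subgroup*, the universal cover of $\mathrm{PSU}(1,1)$.

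In either case, let $\mathcal B$ consist of those of the elements
$$iC,\qquad iL_0,\qquad L_n-L_{-n},\qquad i(L_n+L_{-n})\qquad(n\ge1)$$
that lie in $\mathfrak a$. Their real span is dense in the Lie algebra $\mathfrak a_{\mathbb R}$ of $G$. Put $r_\theta=e^{i\theta L_0}\in G$. The element $r_{2\pi}$ is central.

### 2.2 Multiplets

Let $\mathfrak b$ be the span of the $L_n\in\mathfrak a$ with $n\ge0$. A *multiplet* is a $\mathfrak b$-module $E=\bigoplus_{d\ge d_0}E_d$, with $d\in\mathbb Z$ and $L_0=d$ on $E_d$. Put
$$\Gamma(E)=E\otimes C^\infty(S^1),\qquad \mathfrak g(E)=\mathfrak a\oplus\Gamma(E).$$
A multiplet is the union of its finite-dimensional submultiplets $E'$. Continuity and smoothness on $\mathfrak g(E)$ always refer to each Fréchet space $\mathfrak g(E')$. A $\mathfrak b$-map of multiplets induces a map of the spaces $\mathfrak g(\cdot)$, which is the identity on $\mathfrak a$.

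The action of $\mathfrak b$ exponentiates to a representation $R$ of the group of formal coordinate changes, or of its Möbius subgroup in Case M [FBZ, §6.3]. Our conventions are $R(\rho_1\circ\rho_2)=R(\rho_1)R(\rho_2)$ and $L_n\leftrightarrow y^{n+1}\partial_y$. Let $\gamma_z(y)=\sum_{n\ge1}\gamma^{(n)}(z)y^n/n!$. By the chain rule,
$$(g\cdot\sigma)(\gamma(z))=\gamma'(z)^{-1}R(\gamma_z)\sigma(z)$$
defines a smooth action of $G$ on $\Gamma(E)$. Its derivative is
$$[L(h),\sigma]=-(h\sigma)'+\sum_{j\ge0}\frac{h^{(j+1)}}{(j+1)!}L_j\sigma,\qquad [C,\sigma]=0.\tag{2}$$
Together with (1), this gives an action of $G$ on $\mathfrak g(E)$.

Give $L_n$ and $a\otimes z^{n+d-1}$, for $a\in E_d$, *degree* $n$. Give $C$ degree $0$. Then $r_\theta$ acts in degree $n$ by $e^{-in\theta}$. Finite sums of homogeneous elements are called *polynomial*, and they are dense. Let $\mathfrak g_+$ and $\mathfrak g_-$ consist of the elements with components only in degrees $\ge0$ and $<0$, respectively. Define $\mathfrak a_\pm$ and $\Gamma_\pm$ likewise.

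### 2.3 Vertex algebras and modules

A *$G$-vertex algebra* is a vertex algebra $V=\bigoplus_{n\ge n_0}V_n$, with $n\in\mathbb Z$ and vacuum $\Omega$, having the following structure.

- In Case D, it has a conformal vector $\omega$ with modes $L_n$. The element $C$ acts by the central charge $c\in\mathbb C$.
- In Case M, it has an action of $\mathfrak a$ that kills $\Omega$.

In both cases $L_0=n$ on $V_n$, $L_{-1}$ is the translation operator, and
$$[L_m,Y(a,z)]=z^{m+1}\partial_zY(a,z)+\sum_{j\ge0}\binom{m+1}{j+1}z^{m-j}Y(L_ja,z).\tag{3}$$
This identity is automatic in Case D. Note that $V$ is a multiplet.

A *positive-energy module* is a $V$-module $M=\bigoplus_{n\ge n_1}M_n$, with $n\in\mathbb Z$, together with a representation of the polynomial part of $\mathfrak a$ satisfying (3). In Case D this is the representation given by $\omega$. For polynomial $x\in\mathfrak g(V)$, define $Y(x)$ by this representation and by $Y(a\otimes z^n)=a_{(n)}$. We require that:

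- $Y(x)M_n\subset M_{n-m}$ when $x$ has degree $m$;
- $L_0$ acts locally finitely.

Thus $L_0$ may have Jordan blocks, and $M_n$ may be infinite-dimensional.

Put $\widehat M=\prod M_n$ and $M'=\bigoplus M_n^*$. For polynomial $x$, the operator $Y(x)$ acts on $\widehat M$, and its transpose preserves $M'$. Summing over homogeneous components also defines $Y(x)$ on $M$ for $x\in\mathfrak g_+$, and on $\widehat M$ for $x\in\mathfrak g_-$.

Extend the bracket of $\mathfrak a$ to $\mathfrak g(V)$ by (2), by $[\sigma,X]=-[X,\sigma]$ for $X\in\mathfrak a$, and by
$$[a\otimes f,b\otimes k]=\sum_{j\ge0}a_{(j)}b\otimes f^{(j)}k/j!.$$
We use only that this operation is bilinear, is continuous, preserves polynomial elements, and vanishes on sections with disjoint supports. The Borcherds commutator formula and (3) give
$$[Y(x),Y(y)]=Y([x,y])\qquad\text{for polynomial }x,y.\tag{4}$$

### 2.4 Wightman theories

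Let $U$ be a representation of $G$ on a vector space $\mathcal D$, and let $\varphi:\mathfrak g(E)\to\operatorname{End}\mathcal D$ be linear. A linear functional $\lambda$ on $\mathcal D$ is *compatible* if, for all $k\ge0$ and $\Phi\in\mathcal D$, the function
$$F(x_1,\dots,x_k,g)=\lambda\big(\varphi(x_1)\cdots\varphi(x_k)U(g)\Phi\big)$$
is smooth and satisfies, for $X\in\mathfrak a_{\mathbb R}$,
$$\tfrac d{ds}\big|_0F(x_1,\dots,x_k,ge^{sX})=\lambda\big(\varphi(x_1)\cdots\varphi(x_k)U(g)\varphi(X)\Phi\big).\tag{5}$$

**Definition.** A *$G$-covariant Wightman theory* is a tuple $(\mathcal D,\Omega,U,E,\varphi)$ as above, with $0\neq\Omega\in\mathcal D$ and with $\varphi(C)$ a scalar in Case D, satisfying:

- **(W0) Regularity.** Compatible functionals separate the points of $\mathcal D$.
- **(W1) Covariance.** $U(g)\varphi(x)U(g)^{-1}=\varphi(g\cdot x)$.
- **(W2) Locality.** $[\varphi(\sigma),\varphi(\tau)]=0$ if $\sigma,\tau\in\Gamma(E)$ have disjoint supports.
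- **(W3) Spectrum condition.** There is $n_0$ such that, for each integer $n<n_0$, no nonzero $\Phi$ satisfies $U(r_\theta)\Phi=e^{in\theta}\Phi$ for all $\theta$.
- **(W4) Vacuum.** The Möbius subgroup fixes $\Omega$, and the vectors $\varphi(x_1)\cdots\varphi(x_k)U(g)\Omega$ span $\mathcal D$.

A morphism consists of a $\mathfrak b$-map $e:E\to\tilde E$ and a linear map $\psi:\mathcal D\to\tilde{\mathcal D}$ with
$$\psi\Omega=\tilde\Omega,\qquad \psi U(g)=\tilde U(g)\psi,\qquad \psi\varphi(x)=\tilde\varphi(ex)\psi.$$
Call this category $\mathsf W_G$. By (W1), composing a compatible functional with $U(g)$ or $\varphi(x)$ gives a compatible functional.

The fields are $\varphi|_{\Gamma(E)}$. By (5), $\varphi|_{\mathfrak a}$ is the infinitesimal generator of $U$. Some such condition on $U$ is needed in Case D, because covariance and locality alone say very little. Indeed, take any theory of [CRTT] and any $c$. Induce its domain algebraically to the Virasoro group, with $e^{isC}$ acting by $e^{isc}$, and set $\varphi(\sigma)(g\otimes\Phi)=g\otimes\varphi(g^{-1}\cdot\sigma)\Phi$. The resulting fields are always local and covariant.

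### 2.5 Results

**Theorem 1 (integration).** *Let $M$ be a positive-energy module of a $G$-vertex algebra $V$. There is a unique triple consisting of a space $M\subset\mathcal D(M)\subset\widehat M$, a representation $U$ of $G$ on $\mathcal D(M)$, and a linear map $Y:\mathfrak g(V)\to\operatorname{End}\mathcal D(M)$, such that:*

*(a) For polynomial $x$, $Y(x)$ is the restriction of the given operator on $\widehat M$. The vectors $U(g)Y(x_1)\cdots Y(x_k)u$, with $u\in M$, span $\mathcal D(M)$.*

*(b) $U(g)Y(x)U(g)^{-1}=Y(g\cdot x)$ and $[Y(x),Y(y)]=Y([x,y])$ for all $g,x,y$.*

*(c) Every $\lambda\in M'$ is compatible.*

*Moreover, for every compatible $\mu$ and every $\Phi=(\Phi_n)\in\mathcal D(M)$,*
$$\mu(\Phi)=\sum_n\mu(\Phi_n),\tag{6}$$
*and the terms decay faster than any power of $n$.*

By (6), the operators $U(g)$ and $Y(x)$ compose by absolutely convergent matrix multiplication. Taking $V$ to be the universal Virasoro vertex algebra integrates every positive-energy Virasoro module. For $M=V$ we will see that $U(r_{2\pi})=1$, so in Case D, $U$ is a projective representation of $\mathrm{Diff}_+(S^1)$.

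Let $\mathsf{VA}_G$ be the category of triples $(V,E,\iota)$. Here $V$ is a $G$-vertex algebra, $E$ is a multiplet, and $\iota:E\to V$ is a $\mathfrak b$-map whose image generates $V$, together with $\omega$ in Case D. A morphism is a pair $(\phi,e)$, where $\phi$ is a vertex algebra homomorphism intertwining the $L_n$, and $e$ is a $\mathfrak b$-map with $\phi\iota=\tilde\iota e$. Every $V$ occurs in such a triple, since one can take $E=V$. Put
$$\mathcal D(V,E)=\operatorname{span}\{U(g)Y(\iota x_1)\cdots Y(\iota x_k)\Omega:\ g\in G,\ x_j\in\mathfrak g(E)\}\subset\mathcal D(V).$$

**Theorem 2 (equivalence).** *In both Case D and Case M, the assignment*
$$(V,E,\iota)\longmapsto(\mathcal D(V,E),\Omega,U,E,Y\circ\iota)$$
*is an equivalence of categories $\mathsf{VA}_G\to\mathsf W_G$. The space $V$ is recovered as the span of the eigenvectors of the rotation group.*

**Primary generators.** Suppose that $E$ has a homogeneous basis killed by all $L_n\in\mathfrak b$ with $n>0$. For a basis vector $a\in E_d$, put $\varphi_a(f)=\varphi(a\otimes z^{d-1}f)$. Then (W1) reads
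$$U(g)\varphi_a(f)U(g)^{-1}=\varphi_a\big((|\gamma'|^{d-1}f)\circ\gamma^{-1}\big).$$
In Case D, Theorem 2 therefore matches diffeomorphism-covariant theories of primary fields with conformal vertex algebras generated by $\omega$ and a family of primary vectors. This gives the correspondence requested in [CRTT]. The algebras generated by the primary vectors alone form a full subcategory.

In Case M, both $U$ and its generator act through the test functions. For such $E$, with nonnegative weights and $n_0=0$, our axioms reduce to those of [CRTT], and we recover their correspondence.

**The extension is strict in Case M.** Let $N$ be the $\mathfrak{sl}_2$-module with basis $\Omega,J,L_{-1}J,L_{-1}^2J,\dots$, where $\Omega$ is invariant, $L_0J=J$ and $L_1J=\Omega$. Then $\operatorname{Sym}(N)/(\Omega-1)$ is a commutative ℕ-graded Möbius vertex algebra. Its weight-zero space is $\mathbb C\Omega$, and it has no nonzero quasiprimary vector of weight one. Hence its quasiprimary vectors do not generate $J$.

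Invariant forms of any signature also extend. Write $a_n$ for the mode of $a$ of degree $n$.

**Corollary 3.** *Suppose that $M$ has a Hermitian form for which the $M_n$ are orthogonal and the elements of $\mathcal B$ are skew. Suppose that each $a\in V$ has an $a^*\in V$ with $(a_nu,v)=(u,a^*_{-n}v)$ for all $n,u,v$. Then $(\Phi,\Psi)=\sum_n(\Phi_n,\Psi_n)$ converges absolutely on $\mathcal D(M)$ and is $U$-invariant.*

## 3. Density and rigidity

A *word* is a map $w:\mathbb R^r\to G$ of the form $w(t)=e^{t_1X_1}\cdots e^{t_rX_r}$, with $X_i\in\mathcal B$. The underlying diffeomorphisms $\gamma_t(z)$ and their inverses are jointly real-analytic in $(t,z)$.

**Lemma 4.** *The values of words form a dense subgroup of $G$.*

*Proof.* In Case M they exhaust $G$. In Case D they include the central subgroup $e^{i\mathbb RC}$, so we may work in the universal cover of $\mathrm{Diff}_+(S^1)$. Let $H$ be the closure of the subgroup there.

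The Lie–Trotter product formula for flows converges in $C^\infty$, as one sees by applying it to the prolonged vector fields on jet spaces. So $H$ contains the flows of all real trigonometric polynomial vector fields.

Every group element is the time-one map of a smooth time-dependent vector field. Approximate this field in every $C^s$ norm, uniformly in time, by trigonometric polynomial fields that are piecewise constant in time. By continuous dependence for ODEs, the time-one maps converge in $C^\infty$. ∎

**Lemma 5 (rigidity).** *Let $M$ be a positive-energy module. Let $u\mapsto f_u$ be a linear map $M\to C^\infty(G)$ such that*
$$\tfrac d{ds}\big|_0f_u(ge^{sX})=f_{Xu}(g)\qquad(X\in\mathcal B).$$
*If $f_u(1)=0$ for all $u$, then $f_u=0$ for all $u$.*

*Proof.* Let $Z$ be the common zero set of the $f_u$. It is closed and contains $1$.

Fix $n\ge1$, with $n=1$ in Case M. The set $\mathcal B_n=\mathcal B\cap\operatorname{span}(C,L_0,L_{\pm n})$ is a basis of the Lie algebra of a connected finite-dimensional Lie subgroup $G_n$. This subgroup lies over the diffeomorphisms that cover Möbius maps under $z\mapsto z^n$.

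The element $\Delta=\sum_{X\in\mathcal B_n}X^2$ has degree zero, because
$$(L_n-L_{-n})^2-(L_n+L_{-n})^2=-2(L_nL_{-n}+L_{-n}L_n).$$
By Poincaré–Birkhoff–Witt, all $\Delta^mu$ lie in the span of the vectors $L_{-n}^jL_n^jL_0^ku$. This span is finite-dimensional. Hence $p(\Delta)u=0$ for some monic polynomial $p$.

For $g\in Z$, the function $h\mapsto f_u(gh)$ on $G_n$ is therefore killed by the left-invariant operator $p(\Delta)$. This operator is elliptic with analytic coefficients, so the function is real-analytic [Hö, Thm. 8.6.1]. Its derivatives at $h=1$ are the numbers $f_{X_1\cdots X_ku}(g)=0$, so it vanishes.

Thus $ZG_n\subset Z$ for every $n$, and Lemma 4 gives $Z=G$. ∎

## 4. A Riemann–Hilbert splitting

In this section $E$ is finite-dimensional. A family $x(t)\in\mathfrak g(E)$, $t\in\mathbb R^r$, is *analytic* if it is real-analytic as a map into each Sobolev completion $H^s$, $s\in\mathbb N$. The individual sections need only be smooth. Fixed continuous linear and bilinear maps preserve analytic families. If $y$ is polynomial and $w$ is a word, then $w(t)^{\pm1}\cdot y$ is analytic.

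**Lemma 6.** *For $g\in G$ and $x\in\mathfrak g(E)$ there are unique $x^\pm\in\mathfrak g_\pm$ with*
$$x=g^{-1}\cdot x^-+x^+ .$$
*If $x\in\mathfrak a$, then $x^\pm\in\mathfrak a_\pm$. Moreover:*

*(i) The elements $x^\pm$ are smooth in $(g,x)$.*

*(ii) If $g=w(t)g_0$ for a word $w$ and any $g_0\in G$, and $x(t)$ is analytic, then $x^+(t)$ is analytic. Each homogeneous component of $x^-(t)$ is also analytic.*

*(iii) If $g=w(t)$ and the smooth family $x(t)$ has polynomial Taylor coefficients at $t=0$, then so do $x^\pm(t)$.*

*Proof.* We first treat $\Gamma(E)$. Identify it with $C^\infty(S^1,E)$ by $a\otimes z^{d-1}f\mapsto fa$ for $a\in E_d$. Degree then becomes Fourier degree, and
$$(g\cdot f)\circ\gamma=B_\gamma f.$$
The matrix $B_\gamma(z)$ is triangular for the weight filtration. Its diagonal block in weight $d$ is $(z\gamma'/\gamma)^{d-1}=|\gamma'|^{d-1}$.

*Step 1: a smoothing operator.* Let $P,Q$ be the Fourier projections onto $\Gamma_+,\Gamma_-$. Then
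$$Qf(z)=\tfrac12f(z)-\frac1{2\pi i}\,\mathrm{p.v.}\!\oint\frac{f(\zeta)}{\zeta-z}\,d\zeta .$$
By a change of variables, $K_g=g^{-1}Qg-Q$ has integral kernel
$$\frac1{2\pi i}\,\frac1{\zeta-z}\left(1-\frac{(\zeta-z)\gamma'(\zeta)}{\gamma(\zeta)-\gamma(z)}B_\gamma(z)^{-1}B_\gamma(\zeta)\right).$$
The expression in parentheses is smooth and vanishes on the diagonal. So the kernel is smooth and depends smoothly on $g$. For $g=w(t)$, it is jointly real-analytic in $(t,z,\zeta)$.

It follows that
$$A_g=P+g^{-1}Qg=1+K_g$$
is Fredholm of index zero on every $H^s$, and that its null vectors are smooth.

*Step 2: reduction to transversality.* Suppose that
$$\Gamma_+\cap g^{-1}\Gamma_-=0\qquad\text{for all }g.\tag{T}$$
If $A_gf=0$, then (T) gives $Pf=0$ and $Qgf=0$. Hence $gf\in\Gamma_+\cap g\Gamma_-=0$. So $A_g$ is invertible on every $H^s$. The elements
$$x^+=PA_g^{-1}x,\qquad x^-=QgA_g^{-1}x$$
give the splitting, which is unique by (T).

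*Step 3: proof of (T).* First let $E$ be one-dimensional of weight $1$, so that $B_\gamma=1$. Suppose that $f=k\circ\gamma$ with $f\in\Gamma_+$ and $k\in\Gamma_-$. The integral $\frac1{2\pi i}\oint\bar f\,df$ is invariant under reparametrization, so
$$0\le\sum_{n\ge0}n|\hat f(n)|^2=\sum_{n<0}n|\hat k(n)|^2\le0.$$
Thus $k=0$. By Step 2, every smooth scalar function can be written as $p+q\circ\gamma$, where $p$ has only nonnegative modes and $q$ only negative modes.

For general $E$, suppose that $0\ne f\in\Gamma_+\cap g^{-1}\Gamma_-$. Let $d$ be the highest weight in which $f$ has a nonzero component, and let $f_0\neq0$ be a scalar coordinate of that component. Then
$$|\gamma'|^{d-1}f_0=k_0\circ\gamma,$$
where $k_0$ has only negative modes. Write $(d-1)\log|\gamma'|=p+q\circ\gamma$ as above. Then $e^pf_0=(e^{-q}k_0)\circ\gamma$. Here $e^pf_0$ has only nonnegative modes and $e^{-q}k_0$ only negative modes. The scalar case gives $f_0=0$, a contradiction.

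*Step 4: dependence on parameters.* Inversion is smooth and analytic on the invertible bounded operators of $H^s$. This gives (i).

For (ii), use the identity
$$K_{w(t)g_0}=g_0^{-1}K_{w(t)}g_0+K_{g_0}.$$
By Step 1, the right side is analytic in $t$ in the operator norm of each $H^s$. Hence $x^+(t)$ and $y(t)=g_0A_{w(t)g_0}^{-1}x(t)$ are analytic. For $n<0$, the $n$-th Fourier coefficient of $x^-(t)=Q\,w(t)y(t)$ equals
$$\operatorname{Res}\big(\gamma_t(z)^{-n-1}\gamma_t'(z)B_{\gamma_t}(z)\,y(t)(z)\big),$$
which is analytic in $t$.

*Step 5: the summand $\mathfrak a$.* In Case D, $\mathfrak a/\mathbb CC$ is $\Gamma(E)$ for the one-dimensional multiplet of weight $2$. So the splitting exists uniquely modulo $C$. Write $x=L(h)+\alpha C$ and $x^+=L(h^+)+\alpha^+C$. By (1), the condition that $x^-=g\cdot(x-x^+)$ has no central component is
$$\alpha^+=\alpha+\tfrac1{12}\operatorname{Res}\big((h-h^+)S\gamma\big).$$
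This determines $\alpha^+$. Properties (i) and (ii) persist, because $S(\gamma_t\circ\gamma_0)=(\gamma_0')^2(S\gamma_t)\circ\gamma_0+S\gamma_0$ is an analytic family.

In Case M, $\mathfrak a$ is a three-dimensional invariant subspace of the same $\Gamma(E)$. Then (T) and a dimension count give $\mathfrak a=g^{-1}\mathfrak a_-\oplus\mathfrak a_+$.

*Step 6: proof of (iii).* The Taylor series of the action of $w(t)^{-1}$ is $e^{-t_r\operatorname{ad}X_r}\cdots e^{-t_1\operatorname{ad}X_1}$. Its constant term is the identity, and its coefficients preserve polynomial elements. Compare coefficients of $t^\beta$ in $x=w^{-1}\cdot x^-+x^+$. By induction on $|\beta|$, the sum $x^-_\beta+x^+_\beta$ is polynomial. Hence so is each summand. ∎

## 5. Proof of Theorem 1

Continuity, derivatives and Taylor series of $\widehat M$-valued functions are understood after pairing with an arbitrary $\lambda\in M'$. For a word $w$, put
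$$\mathsf w=e^{t_1Y(X_1)}\cdots e^{t_rY(X_r)}\in\operatorname{End}(M)[[t_1,\dots,t_r]].$$
Let $x(t)$ have polynomial Taylor coefficients, and split it at $g=w(t)$. By (4) and Lemma 6(iii), we have the identities of formal power series
$$\mathsf w\,Y(x)=Y(w\cdot x)\,\mathsf w,\qquad \mathsf w\,Y(x)=Y(x^-)\,\mathsf w+\mathsf w\,Y(x^+).\tag{7}$$

### 5.1 The matrix coefficients

**Proposition 7.** *There are maps $W_k:G\times\mathfrak g(V)^k\times M\to\widehat M$, for $k\ge0$, linear in every argument except the first, with the following properties.*

*(P1) $W_k(g;x_1,\dots,x_k;u)$ is smooth in $(g,x_1,\dots,x_k)$.*

*(P2) $W_k(w(t)g_0;x_1(t),\dots,x_k(t);u)$ is real-analytic on $\mathbb R^r$, for every word $w$, every $g_0\in G$ and all analytic families $x_j(t)$.*

*(P3) For polynomial $x_j$, the Taylor series of $W_k(w(t);x_1,\dots,x_k;u)$ at $t=0$ is $\mathsf w\,Y(x_1)\cdots Y(x_k)u$.*

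By (P1) and multilinearity, (P3) then also holds when the $x_j$ are smooth families with polynomial Taylor coefficients, and $u$ is a smooth family in a finite-dimensional subspace.

*Proof.* *The case $k=0$.* Split the Maurer–Cartan form $\xi=g^{-1}dg$ pointwise as $\xi=g^{-1}\cdot\xi^-+\xi^+$. We have
$$d(g^{-1}\cdot\xi^-)=g^{-1}\cdot d\xi^--[\xi,g^{-1}\cdot\xi^-].$$
The equation $d\xi+\frac12[\xi,\xi]=0$ therefore becomes
$$g^{-1}\cdot\big(d\xi^--\tfrac12[\xi^-,\xi^-]\big)+\big(d\xi^++\tfrac12[\xi^+,\xi^+]\big)=0.$$
Since $\mathfrak a_\pm$ are subalgebras, uniqueness of the splitting shows that both summands vanish. These are the integrability conditions for the systems
$$dN_-=Y(\xi^-)N_-,\qquad dN_+=N_+Y(\xi^+),\qquad N_\pm(1)=1.$$
As $G$ is simply connected, they have unique smooth solutions on any continuous finite-dimensional representation of $\mathfrak a_-$ or $\mathfrak a_+$, respectively [KM, §40].

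The module $M$ is a union of finite-dimensional $\mathfrak a_+$-submodules. Each $M/M_{>m}$ is a union of finite-dimensional $\mathfrak a_-$-submodules. By uniqueness, the solutions fit together to give $N_+(g)$ on $M$ and $N_-(g)$ on $\widehat M=\varprojlim M/M_{>m}$. Set
$$W_0(g;u)=N_-(g)N_+(g)u .$$
For fixed $u$ and $\lambda$, only finite-dimensional spaces and finitely many components of $\xi^\pm$ are involved. So (P1) holds.

Along $g=w(t)g_0$, the coefficient of $dt_i$ in $\xi$ is
$$\xi_i=g_0^{-1}e^{-t_rX_r}\cdots e^{-t_{i+1}X_{i+1}}\cdot X_i,$$
an analytic family. By Lemma 6(ii), both linear systems have analytic coefficients. This gives (P2).

If $g_0=1$, then $\xi_i$ has polynomial Taylor coefficients, and (7) gives
$$\partial_i\mathsf w=\mathsf w\,Y(\xi_i)=Y(\xi_i^-)\,\mathsf w+\mathsf w\,Y(\xi_i^+).$$
The Taylor series of $N_-N_+$ satisfies the same equations and has the same constant term. These equations determine all coefficients recursively, which proves (P3).

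*The inductive step.* Split $x_1=g^{-1}\cdot x^-+x^+$ and define
$$\begin{aligned}W_k(g;x_1,\dots,x_k;u)={}&Y(x^-)W_{k-1}(g;x_2,\dots,x_k;u)\\&+\sum_{j=2}^kW_{k-1}(g;x_2,\dots,[x^+,x_j],\dots,x_k;u)\\&+W_{k-1}(g;x_2,\dots,x_k;Y(x^+)u).\end{aligned}\tag{8}$$
Fix $\lambda$, $u$ and a finite-dimensional multiplet for the $x_j$. The first term then involves a fixed finite set of components of $x^-$. The last involves a fixed finite set of components of $x^+$. The brackets take values in $\mathfrak g(E')$ for a fixed finite-dimensional $E'$. So (P1) and (P2) follow from Lemma 6(i),(ii) and induction.

For (P3), put $A=Y(x_2)\cdots Y(x_k)$. By Lemma 6(iii), induction and (4), the Taylor series of (8) is
$$Y(x^-)\mathsf wAu+\mathsf w[Y(x^+),A]u+\mathsf wAY(x^+)u.$$
By (7), this equals $\mathsf w\,Y(x_1)Au$. ∎

Write $\mathbf x=(x_1,\dots,x_k)$. For all $g$, $\mathbf x$ and $u$, we claim that
$$W_{k+1}(g;g^{-1}\cdot y,\mathbf x;u)=Y(y)W_k(g;\mathbf x;u)\qquad(y\text{ polynomial}),\tag{9}$$
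$$\tfrac d{ds}\big|_0W_k(ge^{sX};\mathbf x;u)=W_{k+1}(g;X,\mathbf x;u)\qquad(X\in\mathfrak a_{\mathbb R}).\tag{10}$$

First take $g=w(t)$, $\mathbf x$ polynomial and $X\in\mathcal B$. Note that $w(t)e^{sX}$ is also a word. In each identity, both sides are analytic on $\mathbb R^r$ by (P2). They have the same Taylor series by (P3) and (7), so they agree.

By (P1), Lemma 4 and density of polynomial elements, the identities hold for all $g$ and $\mathbf x$. Finally, both sides of (10) are linear and continuous in $X$. This proves the claim.

### 5.2 The operators

Let $\mathcal T=\mathbb C[G]\otimes T(\mathfrak g(V))\otimes M$, where $T$ denotes the tensor algebra. Let $h\in G$ and $y\in\mathfrak g(V)$ act on $\mathcal T$ by
$$h(g\otimes\mathbf x\otimes u)=hg\otimes\mathbf x\otimes u,\qquad y(g\otimes\mathbf x\otimes u)=g\otimes(g^{-1}\cdot y)\otimes\mathbf x\otimes u.$$
These operators satisfy $hyh^{-1}=h\cdot y$. The maps $W_k$ combine to a linear map $W:\mathcal T\to\widehat M$. We show that $\ker W$ is invariant.

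Suppose that $W(\tau)=0$. By (9), $W(y\tau)=0$ for polynomial $y$. By continuity, this holds for all $y$.

Now let $X\in\mathcal B$. Since $e^{sX}g=ge^{s\,g^{-1}\cdot X}$, equations (10) and (9) give
$$\tfrac d{ds}W(e^{sX}\tau)=Y(X)W(e^{sX}\tau).$$
The function $s\mapsto\lambda(W(e^{sX}\tau))$ is analytic by (P2). Its derivatives at $0$ are $\lambda(Y(X)^mW(\tau))=0$, so it vanishes. Thus $\ker W$ is invariant under all values of words. By (P1) and Lemma 4, it is invariant under $G$.

Set $\mathcal D(M)=W(\mathcal T)$, with the induced operators $U(g)$ and $Y(y)$. We have $W(1\otimes1\otimes u)=u$, so $M\subset\mathcal D(M)$. Property (a) follows from (9).

Covariance holds already on $\mathcal T$. The commutator formula extends from (4) by continuity. This proves (b).

In (c), smoothness follows from (P1) and covariance. Identity (5) for $k=0$ follows from (10). It follows for polynomial $x_j$ by absorbing the $Y(x_j)$ into $\lambda$, and then for all $x_j$ by continuity.

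### 5.3 Uniqueness and naturality

Let $(\tilde{\mathcal D},\tilde U,\tilde Y)$ be another triple satisfying (a)–(c). Lemma 5, applied to $f_u(g)=\lambda(U(g)u-\tilde U(g)u)$, shows that $U(g)=\tilde U(g)$ on $M$. Hence
$$U(g)Y(x_1)\cdots Y(x_k)u=\tilde U(g)\tilde Y(x_1)\cdots\tilde Y(x_k)u$$
for polynomial $x_j$, and by continuity for all $x_j$. By (a) and (b), the two triples coincide.

The same argument, using Lemma 5 and then continuity, proves two further identities. First, let $\phi:V\to\tilde V$ be a homomorphism of $G$-vertex algebras, with componentwise extension $\hat\phi$. Then
$$\hat\phi\,U(g)Y(x_1)\cdots Y(x_k)u=\tilde U(g)\tilde Y(\phi x_1)\cdots\tilde Y(\phi x_k)\phi u.\tag{11}$$
Second, let $\rho_\theta$ act on $\widehat M$ by $e^{in\theta}$ in the $n$-th component. For polynomial $x$ we have $\rho_\theta Y(x)=Y(r_\theta\cdot x)\rho_\theta$, and therefore
$$\rho_\theta U(g)Y(x_1)\cdots Y(x_k)u=U(r_\theta gr_{-\theta})Y(r_\theta\cdot x_1)\cdots Y(r_\theta\cdot x_k)\rho_\theta u.\tag{12}$$

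### 5.4 Proof of (6)

Let $\mu$ be compatible. By (12), $\rho_\theta$ preserves $\mathcal D(M)$, and $\theta\mapsto\mu(\rho_\theta\Phi)$ is smooth and periodic. Let $\mu_n(\Phi)$ be its $n$-th Fourier coefficient.

The functional $\Phi\mapsto\mu(\Phi_n)$ belongs to $M'$. By (12) and differentiation under the integral, the functions
$$f_u(g)=\mu_n(U(g)u)-\mu\big((U(g)u)_n\big)$$
satisfy the hypotheses of Lemma 5. So they vanish. By continuity in the $x_j$, we get $\mu_n(\Phi)=\mu(\Phi_n)$ on all of $\mathcal D(M)$.

Thus (6) is the Fourier series of a smooth function, evaluated at $\theta=0$. This completes the proof of Theorem 1. ∎

### 5.5 Proof of Corollary 3

Work in the algebra generated by the $U(g)$ and $Y(x)$. Call $A$ and $A^\dagger$ *adjoint* if $(Au,v)=(u,A^\dagger v)$ for all $u,v\in M$. This relation is symmetric.

Each $Y(x)$ has an adjoint of the form $Y(x^\dagger)$, by the hypothesis and continuity. Lemma 5, applied to $f_u(g)=(U(g)u,v)-(u,U(g^{-1})v)$, shows that $U(g^{-1})$ is adjoint to $U(g)$.

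If $A$ has an adjoint, then (6) gives the absolutely convergent expansion
$$(A\Phi,v)=\sum_n(A\Phi_n,v)=\sum_n\big(\Phi_n,(A^\dagger v)_n\big).$$
If $B$ also has an adjoint, this formula shows that $(ABu,v)$ and $(u,B^\dagger A^\dagger v)$ both equal $\sum_n((Bu)_n,(A^\dagger v)_n)$. So every element of the algebra has an adjoint.

The series $(\Phi,Av)$ therefore converges absolutely to $(A^\dagger\Phi,v)$, and the vectors $Av$ span $\mathcal D(M)$. Finally,
$$(U(g)\Phi,U(g)Av)=(A^\dagger U(g^{-1})U(g)\Phi,v)=(\Phi,Av).\qquad∎$$

## 6. Proof of Theorem 2

### 6.1 The functor is well defined and fully faithful

Let $(V,E,\iota)\in\mathsf{VA}_G$. By the generation hypothesis, $V\subset\mathcal D(V,E)$. Axioms (W0)–(W2) follow from Theorem 1(b),(c).

For $\lambda\in V_n^*$, identity (5) gives
$$\tfrac d{d\theta}\lambda(U(r_\theta)\Phi)=in\,\lambda(U(r_\theta)\Phi).$$
Hence $U(r_\theta)=\rho_\theta$. So the rotation eigenspaces are exactly the $V_n$, and (W3) holds.

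For $X$ in the Lie algebra of the Möbius subgroup,
$$\tfrac d{ds}\lambda(U(e^{sX})\Omega)=\lambda(U(e^{sX})X\Omega)=0.$$
This gives (W4).

By (11), a morphism $(\phi,e)$ yields a morphism $(\hat\phi,e)$ of Wightman theories. The functor is faithful because $\hat\phi$ extends $\phi$.

Conversely, let $(\psi,e)$ be a morphism between two theories in the image. Then $\psi$ maps $V$ into $\tilde V$, preserves the vacuum, and intertwines the $L_n$ and the modes of the generators. By the Borcherds product formula, $\phi=\psi|_V$ is a homomorphism, and $\phi\iota=\tilde\iota e$. By (W4), $\psi$ is determined by $e$, so $\psi=\hat\phi$. Thus the functor is full.

### 6.2 Every Wightman theory arises in this way

Let $(\mathcal D,\Omega,U,E,\varphi)\in\mathsf W_G$.

**Step 1: the graded space.** Apply a compatible functional to
$$U(e^{sX})\varphi(x)\Phi=\varphi(e^{sX}\cdot x)U(e^{sX})\Phi$$
and differentiate at $s=0$. By (W0) and complex linearity,
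$$[\varphi(X),\varphi(x)]=\varphi([X,x])\qquad(X\in\mathfrak a,\ x\in\mathfrak g(E)).\tag{13}$$
Write $L_m$ for $\varphi(L_m)$. Differentiating the invariance of $\Omega$ gives $L_m\Omega=0$ for $|m|\le1$.

Let $V_n$ be the span of the vectors $\varphi(x_1)\cdots\varphi(x_k)\Omega$ with homogeneous $x_j$ of total degree $-n$. On $V_n$ we have $L_0=n$ and $U(r_\theta)=e^{in\theta}$. By (W3), $V_n=0$ for $n<n_0$. Put $V=\bigoplus V_n$.

The element $r_{2\pi}$ is central, acts trivially on $\mathfrak g(E)$, and fixes $\Omega$. Hence $U(r_{2\pi})=1$. For compatible $\mu$, define
$$\mu_n=\frac1{2\pi}\int_0^{2\pi}e^{-in\theta}\,\mu\circ U(r_\theta)\,d\theta.$$
This functional is compatible, by (W1) and differentiation under the integral. Let $\Lambda$ be the span of all the $\mu_n$.

Since $\mu(\Phi)=\sum_n\mu_n(\Phi)$, the space $\Lambda$ separates the points of $\mathcal D$. Also, $\mu_n$ agrees with $\mu$ on $V_n$ and vanishes on the other $V_m$. Hence the restrictions $\lambda|_V$, for $\lambda\in\Lambda$, lie in $V'$ and separate the points of $\widehat V$.

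**Step 2: formal locality.** For homogeneous $a\in E$, of weight $d_a$, put
$$a[f]=\varphi(a\otimes f),\qquad a(z)=\sum_n a[z^n]\,z^{-n-1}.$$
In Case D, include also the field $L(z)$ of weight $2$, defined in the same way from $L[f]=\varphi(L(f))$. Call all these the *generating fields*.

Their modes generate $V$ from $\Omega$. (In Case M, use (13) to move each $L_m$ to the right.) By (13), they satisfy $[L_{-1},a(z)]=\partial_za(z)$. By (W2) and (13), their smeared versions commute when the supports are disjoint.

We use the following observation. For $\lambda\in\Lambda$ and $u\in V$, the series $\lambda(a_1(z_1)\cdots a_k(z_k)u)$ is the Fourier series of a distribution on $(S^1)^k$, by the Schwartz kernel theorem. Exchanging two adjacent fields changes it by a distribution supported on $z_i=z_{i+1}$. That distribution has finite order, so some power of $z_i-z_{i+1}$ kills it. The power may depend on $\lambda$ and $u$, and we must remove this dependence.

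Fix generating fields $a,b$, and put
$$q_j(\zeta)=\operatorname{Res}_z\,(z-\zeta)^j[a(z),b(\zeta)].$$
We claim that $q_j=0$ on $V$ whenever $j\ge N:=\max(0,d_a+d_b-n_0)$.

Write $q_j(\zeta)\Omega=\sum_m v_m\zeta^m$. The vector $v_m$ has weight $d_a+d_b-j-1+m$, so $v_m=0$ for $m\le0$. Translation covariance gives $(m+1)v_{m+1}=L_{-1}v_m$. Thus $q_j(\zeta)\Omega=0$.

The smeared version of $q_j$ is
$$q_j[f]=\sum_{l=0}^j\binom jl\big[a[z^l],\,b[(-z)^{j-l}f]\big].$$
By locality, we may replace $a[z^l]$ here by $a[\chi z^l]$, for any cutoff $\chi$ equal to $1$ near $\operatorname{supp}f$. Hence $q_j[f]$ commutes with all generating fields smeared away from $\operatorname{supp}f$. The observation therefore applies to $q_j$ too. Moving $q_j$ to the right, we find an $m$ such that
$$\prod_{i=1}^k(\zeta-z_i)^m\;\lambda\big(q_j(\zeta)a_1(z_1)\cdots a_k(z_k)\Omega\big)=0.\tag{14}$$
In the series $\lambda(\cdots)$ the powers of $\zeta$ are bounded above, since $\lambda|_V\in V'$ and the grading is bounded below. Multiplication by a polynomial that is monic in $\zeta$ is injective on such series. So the series vanishes, and the claim follows.

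For fixed $\lambda$ and $u$, the series $\lambda([a(z),b(\zeta)]u)$ is killed by a power of $z-\zeta$. By [Kac, Cor. 2.2], it equals the finite sum
$$\sum_j\lambda(q_j(\zeta)u)\,\partial_\zeta^j\delta(z-\zeta)/j!.$$
By the claim, only $j<N$ contributes. Therefore $(z-\zeta)^N[a(z),b(\zeta)]=0$ on $V$.

**Step 3: the vertex algebra.** The series $a(z)\Omega$ has finitely many negative powers and satisfies $\partial_za(z)\Omega=L_{-1}a(z)\Omega$. Its lowest power therefore cannot be negative.

We now apply the existence theorem for vertex algebras [Kac, Thm. 4.5]. It says that mutually local, translation-covariant fields that are regular on a translation-invariant vector $\Omega$, and whose modes generate the space from $\Omega$, determine a unique vertex algebra structure. So $V$ is a vertex algebra with translation operator $L_{-1}$, and
$$Y(\iota a,z)=a(z),\qquad\text{where }\iota a=a(z)\Omega|_{z=0}.$$

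In Case D, the vector $\omega=L_{-2}\Omega$ has $Y(\omega,z)=L(z)$. By (13) and Step 1, it is a conformal vector of central charge $\varphi(C)$.

In Case M, we must check (3) for every homogeneous $v\in V$. It holds for the generating fields by (13). By the Jacobi identity for commutators, the difference of the two sides of (3) for $v$ is then local with respect to every generating field. This difference kills $\Omega$, because $Y(v,z)\Omega=e^{zL_{-1}}v$ and
$$L_0e^{zL_{-1}}=e^{zL_{-1}}(L_0+zL_{-1}),\qquad L_1e^{zL_{-1}}=e^{zL_{-1}}(L_1+2zL_0+z^2L_{-1}).$$
The argument at (14) shows that it is zero.

In both cases $L_m\Omega=0$ for all $L_m\in\mathfrak b$. Apply the formula for $[L_m,a(z)]$ given by (13) to $\Omega$, and set $z=0$. This gives $L_m\iota a=\iota L_ma$. Hence $(V,E,\iota)\in\mathsf{VA}_G$.

**Step 4: identification of the domain.** Let $U_V$ be the representation that Theorem 1 attaches to $V$. For $\lambda\in\Lambda$, put $\bar\lambda=\lambda|_V\in V'$. The functions
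$$f_u(g)=\lambda(U(g)u)-\bar\lambda(U_V(g)u)\qquad(u\in V)$$
satisfy the hypotheses of Lemma 5, so they vanish. Consequently
$$\lambda\big(U(g)\varphi(x_1)\cdots\varphi(x_k)\Omega\big)=\bar\lambda\big(U_V(g)Y(\iota x_1)\cdots Y(\iota x_k)\Omega\big)$$
for polynomial $x_j$, and by continuity for all $x_j\in\mathfrak g(E)$.

The vectors on the left span $\mathcal D$, and those on the right span $\mathcal D(V,E)$. By Step 1, the functionals $\lambda$ and $\bar\lambda$ separate the points of these spaces. So the two families of vectors satisfy exactly the same linear relations.

Matching them defines a linear bijection $\mathcal D\to\mathcal D(V,E)$. It preserves $\Omega$ and intertwines the representations of $G$. By (W1), it also intertwines $\varphi$ with $Y\circ\iota$. Thus the functor is essentially surjective, and Theorem 2 is proved. ∎
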